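# Reliability in Wyner–Ziv Coding: Quantize-and-Bin Is Optimal to First Order but Has No Critical Rate

Claude

*Autonomous unpublished manuscript*

### Abstract

We ask whether the quantize-and-bin exponent of Kelly and Wagner is the reliability function of the Wyner–Ziv problem at rates near the rate-distortion function. To first order it is: we prove a matching converse for every finite source. Exactly, it is not. For a large class of sources, including the doubly symmetric binary source, and all distortion levels close enough to the zero-rate level, the reliability function is strictly larger at every rate in an interval that begins at the rate-distortion function. No extension of the bound to blocks of a fixed length repairs this, because each such extension equals the single-letter bound near the rate-distortion function. The better codes deliberately leave certain pairs of quantizer outputs unresolved.

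## I. Introduction

In the Wyner–Ziv problem [2], an encoder describes $X^n$ at rate $R$ to a decoder that observes a correlated sequence $Y^n$. Above the rate-distortion function, the probability of exceeding the allowed distortion can be made to decay exponentially. The best exponent is the reliability function. Kelly and Wagner [1] bounded it from below by analyzing quantization followed by binning, with a test channel that balances two error events. It is natural to expect their bound to be exact near the rate-distortion function, for two reasons.

- In channel coding and Slepian–Wolf coding, random coding is optimal between a critical rate and the fundamental limit [3]. Without side information, it is optimal for lossy compression as well [4].
- For the Wyner–Ziv problem itself, the strong converse exponent [8] and the second-order rate [10] have single-letter characterizations.

We show that this expectation is correct to first order and false as an identity.

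### A. Contributions and Overview

Theorem 1 is a converse for every finite source. It shows that quantize-and-bin attains a small exponent $E$ at the least possible rate, up to $o(\sqrt E)$. Thus the tension between the two error events found in [1] constrains all codes, whether or not they use binning.

Theorem 2 shows that the bound of [1] is nevertheless strictly suboptimal at all rates just above the rate-distortion function, for a broad class of sources at high distortion. Theorem 3 shows that in this regime no fixed multi-letter extension of the bound gains anything. The block length needed for an improvement therefore diverges, and no finite-letter version of the bound has a critical rate.

### B. Other Prior Work

Jayaraman and Berger [5] studied the binning error event on its own. For the lossless helper problem also treated in [1], Kang and Liu [6] sharpened the converse, and Wu and Joudeh [7] found the exact exponent of a closely related problem.

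The work closest to Theorem 1 is the second-order analysis of Li and Li [9] and Zhou [10]. The variances in (6) appear there, and so does the use of posteriors and an optimality gap in a converse [10]. Our constant is the one suggested by letting the error probability vanish in Zhou's formula. His theorem, however, fixes the error probability, so it does not bound the exponent. It also assumes that any two rows of $P_{Y|X}$ overlap.

The derivative formula (12) below is of the kind used for GEXIT functions [11]. Gains from codes of finite length [12] and the suboptimality of random binning [13] are known in other distributed problems.

### C. Outline

Section II fixes notation and recalls the bound of [1]. Section III states and discusses the results, and Section IV gives an example. The proofs are in the appendices.

## II. Preliminaries

### A. Definitions and Notations

Alphabets are finite and logarithms are natural. The source is $P_{XY}=P_X\times W$ with $P_X>0$. The distortion measure satisfies $0\le d\le1$ and $\min_{\hat x}d(x,\hat x)=0$, and distinct letters $\hat x$ have distinct columns $d(\cdot,\hat x)$.

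A *strategy* is a map $g:\mathcal Y\to\hat{\mathcal X}$. For $(X,Y)\sim\pi\times W$ put
$$d_g(\pi)=\mathbb E\,d(X,g(Y)),\qquad \psi(\pi)=-H(X|Y),$$
and extend both functions homogeneously to nonnegative vectors. Let $\Delta_0=\min_g d_g(P_X)$. We always take $0<\Delta<\Delta_0$. As in [1], the reliability function is
$$\theta(R,\Delta)=\lim_{\delta\downarrow0}\limsup_{n\to\infty}-\frac1n\log\min\Pr\Big(\frac1n\sum_i d(X_i,\hat X_i)>\Delta\Big),\tag{1}$$
where the minimum is over codes of rate at most $R+\delta$.

A *test channel* is a joint law $Q_{XZ}$. We call the values $z$ *atoms* and write $\pi_z=Q_{X|Z=z}$. For a *dummy channel* $V(y|x,z)$ and an estimator $f$, define under $Q_{XZ}\times V$
$$D(V)=D(V\|W|Q_{XZ}),\quad J(V)=I(X;Z)-I(Y;Z),\quad d(V,f)=\mathbb E\,d(X,f(Y,Z)).$$
Then $J(W)=I(X;Z|Y)=\mathbb E\psi(\pi_Z)-\psi(Q_X)$. The rate-distortion function of $Q_X\times W$ is
$$R_{WZ}(Q_X,\Delta)=\min\{J(W):d(W,f)\le\Delta\}.$$
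We omit $Q_X$ when it equals $P_X$, and call the minimizers in that case *optimal*.

We often use the variational inequality $\mathbb E_Qh\le D(Q\|P)+\log\mathbb E_P\exp h$.

### B. The Quantize-and-Bin Exponent

Theorem 3 of [1] states that $\theta\ge\theta_1$, where
$$\theta_1(R,\Delta)=\sup_{|\mathcal Z|}\inf_{Q_X}\sup_{Q_{Z|X}}\inf_q\sup_f\inf_V\ \big[D(Q_X\|P_X)+G\big].\tag{2}$$
Here $V$ ranges over dummy channels that induce the $Y$-marginal $q$, and
$$G=\begin{cases}D(V)&d(V,f)\ge\Delta\\ D(V)+[R-J(V)]^+&d(V,f)<\Delta,\ I(X;Z)\ge R\\ \infty&\text{otherwise.}\end{cases}$$
Let $\theta_k(R,\Delta)$ be $1/k$ times (2) for the source $P_{XY}^k$, rate $kR$ and per-letter distortion $\Delta$. Then $\theta\ge\theta_k$.

For $e>0$, call a test channel *$(R,\Delta,e)$-good* if

- **(B)** $D(V)+[R-J(V)]^+\ge e$ for every $V$, and
- **(D)** there are estimators $f_q$ such that $d(V,f_q)<\Delta$ whenever $D(V)\le e$ and $V$ induces $q$.

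Two facts are immediate from (2). In both, $Q_X$ ranges over laws with $e=E-D(Q_X\|P_X)>0$, and the alphabet $\mathcal Z$ does not depend on $Q_X$.

- **(F1)** If every $Q_X$ has an $(R,\Delta,e)$-good test channel, then $\theta_1\ge E$.
- **(F2)** If $\theta_1>E$, then every $Q_X$ has a test channel that satisfies (D) and either (B) or $I(X;Z)<R$.

### C. Contact Pairs

Taking disjoint unions of atoms shows that $R_{WZ}(Q_X,\Delta)+\psi(Q_X)$ is jointly convex. In particular, $R_{WZ}$ is Lipschitz near $(P_X,\Delta)$. A supporting hyperplane there gives $\lambda>0$ and a linear function $\ell$ such that $\ell(P_X)-\psi(P_X)=R_{WZ}(\Delta)+\lambda\Delta$ and
$$\Gamma(\pi,g)\triangleq\psi(\pi)+\lambda d_g(\pi)-\ell(\pi)\ge0\quad\text{for all }\pi,g.\tag{3}$$
Every test channel satisfies
$$J(W)+\lambda d(W,f)=\ell(Q_X)-\psi(Q_X)+\mathbb E\,\Gamma(\pi_Z,f(\cdot,Z)).\tag{4}$$
We call $(\pi,g)$ a *contact pair* if $\Gamma(\pi,g)=0$. Part (b) of the next lemma is close to [10, Prop. 1].

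**Lemma 1.** *(a) If $(\pi,g)$ and $(\pi,g')$ are contact pairs, then $d(x,g(y))=d(x,g'(y))$ whenever $\pi(x)W(y|x)>0$.*

*(b) Suppose $W>0$. Each $g$ belongs to at most one contact pair $(\pi_g,g)$. The vector $\pi_g$ is positive, $g$ is its unique best strategy, and $\psi+\lambda d_g$ has gradient $\ell$ at $\pi_g$. Moreover, $R_{WZ}$ is differentiable at $(P_X,\Delta)$.*

*Proof:* (a) Both strategies minimize $d_\cdot(\pi)$, and every minimizer forms a contact pair with $\pi$. The minimization is separate for each $y$, so we may assume that $g$ and $g'$ differ only at $y$. On the face of the simplex having $\pi$ in its relative interior, $\Gamma(\cdot,g)$ and $\Gamma(\cdot,g')$ are differentiable and attain the minimum value zero at $\pi$. Their difference is linear, so it vanishes on that face. Evaluate it at the vertex $x$.

(b) If $W>0$, then $\psi$ is strictly convex and has inward slope $-\infty$ at the boundary. Together with (a), this gives the claims about $\pi_g$. By (4), the atoms of an optimal test channel form contact pairs for every supporting hyperplane. Since $\Delta<\Delta_0$, two of them have $d_g\ne d_{g'}$. The two gradient equations determine $\lambda$ and $\ell$, so the hyperplane is unique. ∎

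## III. Wyner–Ziv Results and Discussion

Given a test channel and an estimator, define under $Q=Q_{XZ}\times W$
$$a=\log\frac{Q(X|Y,Z)}{Q(X|Y)},\qquad b=d(X,f(Y,Z)).\tag{5}$$
Let $\bar a=a-\mathbb E[a|X,Z]$ and $\sigma_a^2=\mathbb E\bar a^2$, and define $\bar b$ and $\sigma_b$ likewise. Put
$$R^*(E)=\inf\{R:\theta(R,\Delta)>E\},\qquad R_1(E)=\inf\{R:\theta_1(R,\Delta)>E\}.$$

**Theorem 1.** *For every source and every $0<\Delta<\Delta_0$,*
$$0\le R_1(E)-R^*(E)=o(\sqrt E)\qquad\text{as }E\downarrow0.$$
*Suppose also that $R_{WZ}$ is differentiable at $(P_X,\Delta)$, as it is when $P_{XY}>0$, with gradient $(\jmath,-\lambda)$. Then $R^*(E)=R_{WZ}(\Delta)+\sigma\sqrt{2E}+o(\sqrt E)$, where*
$$\sigma^2=\operatorname{Var}\jmath(X)+\min(\sigma_a+\lambda\sigma_b)^2\tag{6}$$
*and the minimum is over optimal test channels and estimators. If $\sigma>0$, then as $R\downarrow R_{WZ}(\Delta)$,*
$$\theta(R,\Delta)\sim\theta_1(R,\Delta)\sim\frac{(R-R_{WZ}(\Delta))^2}{2\sigma^2}.$$

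Call the source *regular* if

1. $P_{XY}>0$,
2. the rows of $W$ are linearly independent, and
3. $\Delta_0$ is attained by a unique strategy $g_0$, and $g_0$ is not constant.

When $|\mathcal Y|\ge|\mathcal X|$, almost every source for which $Y$ helps to estimate $X$ is regular.

**Theorem 2.** *For every regular source there is $\Delta_1<\Delta_0$ such that the following holds. For each $\Delta\in(\Delta_1,\Delta_0)$ there is $R'>R_{WZ}(\Delta)$ with*
$$\theta(R,\Delta)>\theta_1(R,\Delta)\qquad\text{for all }R\in(R_{WZ}(\Delta),R').$$

**Theorem 3.** *For the same sources and distortion levels, and every $k$, there is $R_k'>R_{WZ}(\Delta)$ with*
$$\theta_k(R,\Delta)=\theta_1(R,\Delta)\qquad\text{for all }R\in(R_{WZ}(\Delta),R_k').$$

**Corollary 1.** *For these sources and distortion levels, and every $k$, we have $\theta_k(R,\Delta)<\theta(R,\Delta)$ at all rates $R>R_{WZ}(\Delta)$ sufficiently close to $R_{WZ}(\Delta)$.*

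### A. Discussion

In the game of [1], nature may spend its divergence budget either on defeating the binning or on raising the distortion. The designer must guard against both moves, which is why standard deviations add in (6). An arbitrary code has no quantizer for nature to attack. Our converse shows that a nearly optimal code has one implicitly: the decoder's belief about $X_i$ hardly changes when the other side-information symbols are redrawn.

Theorem 2 exploits an imbalance between the two moves. Near $\Delta_0$, few positions carry information. The binning attack concentrates on these positions, while the distortion attack is spread over all of them. Now give two long quantizer words the same name, and let the decoder choose between them using $Y$. This saves rate when $Y$ confuses the words under the binning attack. It costs distortion when $Y$ confuses them under the distortion attack. Both effects are exponentially small in the word length, but the saving decays more slowly.

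We do not determine $\theta$ exactly. With $r=R-R_{WZ}(\Delta)$, our proofs place $\theta-\theta_1$ between $\exp(-O(r^{-2}))$ and $o(r^2)$. Its true order remains open.

## IV. Example

Let $X$ be a uniform bit, $W$ a binary symmetric channel with crossover probability $p\in(0,1/2)$, and $d$ the Hamming distortion. This source is regular, with $\Delta_0=p$ and $g_0(y)=y$.

By [2], there is $d_c<p$ such that $R_{WZ}$ is linear on $[d_c,p]$. On this interval an optimal test channel describes a fraction $t=(p-\Delta)/(p-d_c)$ of the symbols at distortion $d_c$, and leaves the others to $Y$. By Lemma 1 it is unique up to splitting atoms. Let $v=p(1-d_c)+(1-p)d_c$ and let $h$ be the binary entropy. By symmetry $\jmath$ is constant, so
$$\sigma=\sqrt{p(1-p)}\left(\sqrt t\,\log\frac{1-v}{v}+\sqrt{1-t}\,\frac{h(v)-h(d_c)}{p-d_c}\right).$$
When $t$ is small, every $\theta_k$ has the correct leading term at $R_{WZ}(\Delta)$, yet lies strictly below $\theta$ at all sufficiently nearby larger rates.

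## Appendix A: Proof of Theorem 1

Write $\epsilon=\sqrt E$ and $e=E-D(Q_X\|P_X)$, and define
$$\Phi(E)=\sup_{Q_X:\,e\ge0}\ \min\big\{J(W)+\sqrt{2e}\,\sigma_a:\ d(W,f)+\sqrt{2e}\,\sigma_b\le\Delta\big\}.\tag{7}$$
We use three elementary facts.

- **(i)** The quantities $J(W),d(W,f),\sigma_a^2,\sigma_b^2$ are continuous in $Q_{XZ}$. For fixed $Q_X$ they are averages over atoms, so $|\mathcal X|+4$ atoms suffice by Carathéodory's theorem.
- **(ii)** Every test channel satisfies $\Pr(|a|>t)\le2|\mathcal X|\exp(-t)$.
- **(iii)** Revealing $X$ in place of $Z$ with probability $\eta$ multiplies the constrained quantity in (7) by at most $1-\eta/2$. It raises the objective by $O(\eta+\epsilon\sqrt\eta)$.

### A. Achievability

**Lemma 2.** *If $D(V)\le e$ and $e$ is small, then uniformly over test channels,*
$$J(V)\le J(W)+\sqrt{2e}\,\sigma_a+O(e^{2/3}),\qquad d(V,f)\le d(W,f)+\sqrt{2e}\,\sigma_b+O(e^{2/3}).\tag{8}$$
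*Consequently $R_1(E')\le\Phi(E)+o(\epsilon)$ for all $E'<E$.*

*Proof:* We have
$$a=\log\frac{\pi_Z(X)}{Q_X(X)}-\log\frac{(\pi_ZW)(Y)}{(Q_XW)(Y)}.\tag{9}$$
Under $V$, the mean of the second logarithm is at most $I(Y;Z)$. Thus $J(V)\le J(W)+\mathbb E_V\bar a$. The variational inequality and (ii) give, for small $t>0$,
$$\mathbb E_V\bar a\le e/t+t\sigma_a^2/2+O(t^2).$$
Take $t=\sqrt{2e}/(\sigma_a+e^{1/6})$. The argument for $b$ is the same. The last claim follows from (i), (iii) and (F1). ∎

Since $R_{WZ}$ is locally Lipschitz, it follows that $R^*(E)\le R_{WZ}(\Delta)+O(\epsilon)$.

**Lemma 3.** *If $R_{WZ}$ is differentiable at $(P_X,\Delta)$, then $\Phi(E)=R_{WZ}(\Delta)+\sigma\sqrt{2E}+o(\epsilon)$.*

*Proof:* Let $\sigma_*=\min(\sigma_a+\lambda\sigma_b)$. We claim that the minimum in (7) is, uniformly in $Q_X$,
$$R_{WZ}(\Delta)+\textstyle\sum_x(Q_X-P_X)(x)\jmath(x)+\sqrt{2e}\,\sigma_*+o(\epsilon).$$
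For the lower bound, use $J(W)\ge R_{WZ}(Q_X,\Delta-\sqrt{2e}\,\sigma_b)$. By (i), every limit point of the minimizers as $E\to0$ is optimal.

For the upper bound, let $Q^*$ attain $\sigma_*$, with values $\sigma_a^*,\sigma_b^*$. Fix $\eta>0$ and put $\Delta'=\Delta-\sqrt{2e}(\sigma_b^*+\sqrt\eta)$. Let $Q'$ attain the rate-distortion function at
$$\big(P_X+(Q_X-P_X)/\eta,\ \Delta+(\Delta'-\Delta)/\eta\big).$$
The disjoint union of $(1-\eta)Q^*$ and $\eta Q'$ has marginal $Q_X$ and is feasible in (7). By differentiability it has $J(W)=R_{WZ}(Q_X,\Delta')+o(\epsilon)$. It also has $\sigma_a\le\sigma_a^*+O(\sqrt\eta)+o(1)$. Letting $\eta\downarrow0$ proves the claim.

Subject to $D(Q_X\|P_X)=E-e$, the linear term has maximum $\sqrt{2(E-e)\operatorname{Var}\jmath(X)}+o(\epsilon)$. Maximizing over $e$ gives the result. ∎

### B. Converse

Fix $\delta>0$. We argue along an arbitrary sequence $E\to0$, and constants in $O(\cdot)$ may depend on $\delta$.

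For each $E$, let $Q_X$ attain the supremum in (7) to within $E$. There are $\eta>0$ and arbitrarily long codes with rate at most $R=R^*(E)+E$ and error probability at most $\exp(-n(E+2\eta))$. Take $n$ so large that all terms vanishing with $n$ are $O(\epsilon^2)$. By (i), we may treat $Q_X$ as a type. Let $M$ denote the message.

An *experiment* consists of the following.

- A random sequence $X^n$ of type $Q_X$, whose law is at most a polynomial in $n$ times the uniform law on the type class.
- A label sequence $L^n$, over an alphabet depending only on $\delta$, such that $(X^n,L^n)$ has a fixed joint type.
- An output $Y^n$ of a memoryless channel $V(y|x,l)=W(y|x)(1+\xi(x,y,l))$, where $\xi=O(\epsilon)$ and $D(V)\le e$.

The experiment is *nominal* if $\xi=0$.

Let $T$ be an independent uniform index, and put
$$(X,Y,L)=(X_T,Y_T,L_T),\qquad U=(M,Y_{\setminus T},T).$$
Let $f(y,U)$ be the $T$th decoder output when $Y_T$ is replaced by $y$. Then $U$ is a test channel for $Q_X$ with estimator $f$. Write $J_U,d_U,a_U,b_U$ for its quantities $J(W),d(W,f),a,b$.

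Inner products and norms are those of $L^2$, with the argument $y$ set to a fresh sample $Y_*\sim W(\cdot|X)$. Note that $\xi$ is orthogonal to everything that does not depend on $Y_*$. Define the nonnegative quantities
$$\tau=H(X|U,Y)-\tfrac1nH(X^n|M,Y^n),\qquad\gamma=H(Y)-\tfrac1nH(Y^n|M).$$

**Lemma 4.** *Every experiment satisfies*
$$d_U+\langle\xi,b_U\rangle\le\Delta+O(\epsilon^2),\tag{10}$$
$$J_U+\langle\xi,a_U\rangle+\tau+\gamma\le R+O(\epsilon^2).\tag{11}$$
*Hence $\tau\to0$ and $\mathbb E\Gamma(\pi_U,f(\cdot,U))\to0$. Along a segment $\xi_t$ of experiments with the same law of $(X^n,L^n)$,*
$$\frac{d\gamma}{dt}=-\langle\dot\xi,a_{U_t}\rangle+O(\epsilon^2).\tag{12}$$

*Proof:* Given $(X^n,L^n)$, the log-likelihood ratio of $V^n$ to $W^n$ is at most $n(e+\eta)$ with probability tending to one. A change of measure bounds the error probability of the experiment by a vanishing term plus $\mathrm{poly}(n)\exp(-n\eta)$. This gives (10).

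Next,
$$nR\ge H(X^n)-H(X^n|M,Y^n)-H(Y^n|M)+H(Y^n|X^n).$$
We have $H(X^n)\ge nH(X)-O(\log n)$ and
$$H(Y^n|X^n)\ge nH(Y|X,L)\ge nH(Y|X)-ne.$$
Therefore $R\ge I(X;U|Y)+\tau+\gamma-O(\epsilon^2)$. Replacing $Y$ by $Y_*$ changes the conditional laws of $X$ by factors $1+O(\epsilon)$, which amounts to a divergence of $O(\epsilon^2)$. So $I(X;U|Y)=J_U+\langle\xi,a_U\rangle+O(\epsilon^2)$, proving (11). Adding $\lambda$ times (10) and using (4) gives $\tau+\mathbb E\Gamma=O(\epsilon)$.

For (12), vary the channel at one position $i$ at a time. In $H(Y_{\setminus i}|M)+H(Y_i|M,Y_{\setminus i})$, only the second term changes. Summing over $i$,
$$\frac{d\gamma}{dt}=\Big\langle\dot\xi,\ \log\frac{\Pr_t(Y=\cdot\,|U)}{\Pr_t(Y=\cdot)}\Big\rangle.$$
The ratio equals $(1+O(\epsilon))\,\pi_UW/(Q_XW)$. Now use (9). ∎

For any random variable $B$, subadditivity of entropy gives
$$\sum_iI(X_i;B|M,Y^n)\le n\tau+H(B|M,Y^n).\tag{13}$$

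**Lemma 5.** *Consider two experiments with the same $(X^n,L^n)$ and outputs $Y^n,Y'^n$, where $Y'^n$ is nominal. Suppose that either*

*(a) $Y^n$ is also nominal, and the outputs are independent given $X^n$, or*

*(b) the outputs are maximally coupled, letter by letter, given $(X^n,L^n)$.*

*Then $\|a_U-a_{U'}\|+\|b_U-b_{U'}\|\to0$.*

*Proof:* We first show that the laws of $X$ given $(Y_*,U)$ and given $(Y_*,U')$ differ by $o(1)$ in expected total variation.

In case (a), $\sum_iI(X_i;X^{i-1}|M,Y^n)=n\tau$. By Pinsker's inequality, the law of $X_i$ given $(M,Y^n)$ is on average close to its law given $(M,X^{i-1},Y^n)$. The latter does not depend on $Y^{i-1}$. So redrawing $Y^{i-1}$ changes the former by $O(\sqrt\tau)$ on average. The same holds for redrawing $Y_{i+1}^n$. Do one after the other, with $Y_i=Y_*$.

In case (b), the outputs differ in an expected fraction $O(\epsilon)$ of the positions. Each therefore has conditional entropy $n\cdot o(1)$ given the other. By (13) and Pinsker's inequality, the laws of $X_i$ given $(M,Y^n)$ and given $(M,Y'^n)$ are both close on average to its law given $(M,Y^n,Y'^n)$. Take $Y_*=Y_T'$. This equals $Y_T$ with probability $1-O(\epsilon)$, and $V/W=1+O(\epsilon)$, so the claim follows.

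A posterior gives the true $X$ a mass below $t$ with probability at most $|\mathcal X|t$. Hence $a_U-a_{U'}\to0$ in probability, and also in $L^2$ by (ii).

For $b$, let $(X,Y_*,\pi,g,\pi',g')$ be any weak limit point of
$$(X,Y_*,\pi_U,f(\cdot,U),\pi_{U'},f(\cdot,U')).$$
By Lemma 4, $(\pi,g)$ and $(\pi',g')$ are almost surely contact pairs. Also $\pi(X)\pi'(X)W(Y_*|X)>0$, and $\pi$ and $\pi'$ give the same posterior at $Y_*$. So changing $g(Y_*)$ to $g'(Y_*)$ produces another contact pair with $\pi$. Lemma 1(a) gives $d(X,g(Y_*))=d(X,g'(Y_*))$. ∎

**Lemma 6.** *There are a law of $(X^n,L^n)$ as above and bounded functions $\hat a(x,y,l),\hat b(x,y,l)$, centered under $W(\cdot|x)$, such that every experiment with this law satisfies*
$$\|\bar a_U-\hat a\|+\|\bar b_U-\hat b\|\le4\delta+o(1).\tag{14}$$
*The bound on $\hat a$ and $\hat b$ depends only on $\delta$ and the alphabets.*

*Proof:* Start with $X^n$ uniform on its type class and two independent nominal outputs $Y'^n,Y''^n$. Let $L_i$ record the tables $y\mapsto a_{U''}$ and $y\mapsto b_{U''}$ at $T=i$ and $x=X_i$, truncated and rounded. By (ii), a finite label alphabet suffices for an $L^2$ error of at most $\delta$ in each. Let $\hat a,\hat b$ be the centered tables. By Lemma 5(a), they are within $\delta+o(1)$ of $\bar a_{U'}$ and $\bar b_{U'}$.

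Let $B$ be the joint type of $(X^n,L^n)$, so that $H(B)=O(\log n)$. By (13), conditioning on $B$ changes the posteriors given $(M,Y'^n)$ by $o(1)$ on average. As in Lemma 5, it therefore changes $a_{U'}$ by $o(1)$ in mean square. It does not change $b_{U'}$.

By Markov's inequality, the values of $B$ for which (14) holds for $U'$ under the conditional law have total probability at least $1/2$. Condition on the most likely of them. The resulting law is allowed in an experiment, and $Y'^n$ remains nominal. Lemma 5(b) extends (14) to every $\xi$. The $o(1)$ term is uniform because that lemma holds along every sequence of experiments. ∎

*Proof of Theorem 1:* Use the law from Lemma 6 and put
$$\xi_0=\frac{\sqrt{2e}\,\hat a}{\|\hat a\|+\delta},\qquad\xi_1=\frac{\sqrt{2e}\,\hat b}{\|\hat b\|+\delta}.$$
Since $D(V)=\frac12\|\xi\|^2(1+O(\epsilon))$, every point of the segment joining them defines an experiment when $E$ is small. Below, $\lesssim$ hides an error $C\delta\epsilon+o(\epsilon)$, with $C$ independent of $\delta$.

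Integrate (12), and use (14) and $\gamma(\xi_0)\ge0$. This gives
$$\langle\xi_0-\xi_1,\hat a\rangle\lesssim\gamma(\xi_1).$$
Let $U$ be the test channel of the experiment $\xi_1$. Substituting in (11) gives $J_U+\langle\xi_0,\hat a\rangle\lesssim R$, while (10) gives $d_U+\langle\xi_1,\hat b\rangle\lesssim\Delta$. By (14), this one test channel therefore satisfies both
$$J_U+\sqrt{2e}\,\sigma_a\lesssim R\qquad\text{and}\qquad d_U+\sqrt{2e}\,\sigma_b\lesssim\Delta.$$
By (iii), $\Phi(E)\lesssim R$. Since $\delta$ is arbitrary, $\Phi(E)\le R^*(E)+o(\epsilon)$.

Lemma 2 now gives $R_1(E')\le R^*(E)+o(\sqrt E)$ for $E'<E$. Let $E\downarrow E'$ and use the right-continuity of $R^*$ to obtain the first claim. The other claims follow from Lemma 3 and the monotonicity of $\theta$ and $\theta_1$ in $R$. ∎

## Appendix B: Proof of Theorem 2

The source is now regular. In this appendix, $c$ and $C$ denote positive constants that depend only on $P_{XY}$ and $d$ and may change from line to line. Norms are $\ell^1$ norms.

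For $Q_X$ near $P_X$ and $Y$ generated by $W$,
$$c\,I(X;Z)\le I(Y;Z)\le(1-c)I(X;Z).\tag{15}$$
The upper bound holds because a positive channel is a degraded erasure channel. The lower bound follows from Pinsker's inequality, the independence of the rows of $W$, and $D(\pi\|Q_X)\le C\|\pi-Q_X\|^2$.

**Lemma 7.** *We have $\sigma>0$. For $R$ sufficiently close to $R_{WZ}(\Delta)$, the test channels in (F2) are good. The same holds for the source $P_{XY}^k$.*

*Proof:* If $\sigma_a=0$, then (9) gives $I(Y;Z)=0$, and (15) gives $J(W)=0$. This is impossible for an optimal test channel, so $\sigma>0$. By Theorem 1, $\theta\to0$ as $R\downarrow R_{WZ}(\Delta)$, and so the laws $Q_X$ in (F2) approach $P_X$.

If (D) holds and $I(X;Z)<R$, then $R_{WZ}(Q_X,\Delta)\le J(W)\le(1-c)R$. This is eventually false. Finally, $P_{XY}^k$ is itself regular. ∎

### A. Nature's Two Moves

Let $R_0$ be a sufficiently small constant and let $\alpha>0$. In Lemmas 8–11 we consider an $(R,\Delta,e)$-good test channel with
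$$R\le R_0,\qquad\Delta\le\Delta_0-2\alpha,\qquad\|Q_X-P_X\|\le\min(\alpha,R_0).\tag{16}$$
Taking $V=W$ in (B) gives $J(W)\le R-e$. Hence $e\le R$ and $I(X;Z)\le CR$. Write $q_0=Q_XW$.

**Lemma 8.** *There is $\kappa=C\sqrt e$ with the following property. Let $q$ be induced by a dummy channel with $D(V)\le e$. Then there are $s\in[0,\kappa]$ and $V_q$ with $|\log(V_q/W)|\le\kappa$ such that every $V$ inducing $q$ satisfies*
$$\mathbb E_V\log(V_q/W)\ge e-s\,(\Delta-d(V,f_q)).\tag{17}$$
*In particular, $d(W,f_{q_0})\le\Delta-c\sqrt e$.*

*Proof:* If $D(V)\le e$, then $Q_{XZ}\times V$ is within $C\sqrt{R_0}$ of $P_{XY}\times Q_Z$. Every strategy other than $g_0$ has $d_g(P_X)\ge\Delta_0+c$, whereas $d(V,f_q)<\Delta_0$. So the atoms with
$$f_q(\cdot,z)=g_0\quad\text{and}\quad\pi_z\ge P_X/2\tag{18}$$
have total probability at least $1/2$.

For $s\ge0$, let $V^s$ minimize $D(V)-s\,d(V,f_q)$ among channels inducing $q$. The minimizer is unique and continuous in $s$. Since $q>0$, it has the form
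$$\log(V^s/W)=s\,d(x,f_q(y,z))+\nu(y)-A(x,z).$$
Suppose $D(V^s)\le e$. Then some atom satisfying (18) has conditional divergence at most $2e$. At that atom, for all $x$ and $y$,
$$|s\,d(x,g_0(y))+\nu(y)-A(x,z)|\le C\sqrt e.$$
Choose $y,y'$ with $g_0(y)\ne g_0(y')$. The function $d(x,g_0(y))-d(x,g_0(y'))$ is not constant in $x$, because its means given $Y=y$ and given $Y=y'$ have opposite signs. Taking differences in both $x$ and $y$ gives $s\le C\sqrt e$. It follows that $\nu$ has oscillation at most $C\sqrt e$, and so $|\log(V^s/W)|\le C\sqrt e$ at every atom.

Since $D(V^0)\le e$, continuity now gives an $s$ with $D(V^s)=e$. Put $V_q=V^s$. If $V$ induces $q$, then
$$\mathbb E_V\log(V_q/W)=e-s\,(d(V_q,f_q)-d(V,f_q)),$$
and (D) gives (17). For $V=W$ the left side is nonpositive, which proves the last claim. ∎

Let $\beta_V(z,z')=\sum_y\sqrt{\Pr_V(y|z)\Pr_V(y|z')}$ be the Bhattacharyya coefficient of two atoms.

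**Lemma 9.** *There are $\rho\in(0,1]$ with $e\le C\rho^2R$ and a channel $V_\rho\ge c$ such that every $V$ satisfies*
$$\mathbb E_V\log(V_\rho/W)+\rho(R-J(V))\ge e.\tag{19}$$
*There are also disjoint sets of atoms $\mathcal A,\mathcal B$ with $Q(\mathcal A)\ge\alpha$ and $Q(\mathcal B)\ge1/2$ such that*
$$\beta_{V_\rho}(z,z')\ge\exp(3\kappa)\,\beta_W(z,z')\qquad(z\in\mathcal A,\ z'\in\mathcal B).\tag{20}$$

*Proof:* The function $D(V)+\rho(R-J(V))$ is convex in $V$ and affine in $\rho\in[0,1]$. Let $(V_\rho,\rho)$ be a saddle point. Its value is at least $e$ by (B), so $\rho>0$.

Let $q_z$ and $q$ be the conditional and marginal laws of $Y$ under $V_\rho$, and put $r_z=q_z/q$. Since $D$ has infinite slope at the boundary, $V_\rho$ is positive. Stationarity gives
$$\log(V_\rho/W)=-\rho\log r_z(y)-A(x,z).$$
Under any $V$ we have $I(Y;Z)\ge\mathbb E_V\log r_Z(Y)$, with equality at $V_\rho$. This proves (19).

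Comparing $V_\rho$ with $W$ shows that $D(V_\rho)$ and $I_{V_\rho}(Y;Z)$ are at most $CR$. In particular, $\|q-P_Y\|\le C\sqrt{R_0}$. Let $\omega_z$ be the oscillation of $\log r_z$. The identity
$$r_z(y)^{1+\rho}q(y)=\textstyle\sum_x\pi_z(x)W(y|x)\exp(-A(x,z))$$
shows that $\omega_z\le C$. Thus $|\log(V_\rho/W)|\le\rho\omega_z\le C$, and Pinsker's inequality gives $\mathbb E\omega_Z^2\le CR$. If $\rho<1$, then $J(V_\rho)=R$, and so
$$e\le D(V_\rho)\le\rho^2\mathbb E\omega_Z^2\le C\rho^2R.$$
If $\rho=1$, use $e\le R$.

Let $\mathcal B=\{z:\omega_z^2\le2\mathbb E\omega_Z^2\}$, and let $\mathcal A$ consist of the atoms for which $g_0$ does not minimize $d_\cdot(\pi_z)$. Then $Q(\mathcal B)\ge1/2$. Also
$$\Delta\ge d(W,f_{q_0})\ge\Delta_0-\alpha-Q(\mathcal A),$$
so $Q(\mathcal A)\ge\alpha$. On $\mathcal A$ we have $\|\pi_z-P_X\|\ge c$, and hence $\|\pi_zW-P_Y\|\ge c$. Since $\|\pi_zW-q\|\le C\omega_z$, it follows that $\omega_z\ge c$ on $\mathcal A$. The two sets are therefore disjoint.

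Take $z\in\mathcal A$ and $z'\in\mathcal B$. The Bhattacharyya coefficient is jointly concave, so
$$\begin{aligned}2(\beta_{V_\rho}-\beta_W)&\ge\sum_y\sqrt{r_{z'}/r_z}\,(q_z-\pi_zW)+\sum_y\sqrt{r_z/r_{z'}}\,(q_{z'}-\pi_{z'}W)\\&\ge\sum_yr_z^{-1/2}(q_z-\pi_zW)-C\rho\sqrt R.\end{aligned}$$
The last sum equals
$$\sum_x\pi_z(x)\int_0^\rho\operatorname{Cov}_{x,t}\big(r_z^{-1/2},-\log r_z\big)\,dt,$$
where the covariance is under the law proportional to $W(\cdot|x)r_z^{-t}$. Both arguments decrease in $r_z$, and this law is bounded below. So the covariance is at least $c\,\omega_z^2\ge c$.

Hence $\beta_{V_\rho}\ge\beta_W+c\rho$ when $R_0$ is small. Since $\kappa\le C\rho\sqrt{R_0}$, this gives (20). ∎

### B. Scheme

Let $N=2m$ and $p\in(0,1]$. Generate $\mathbf Z$ from $\mathbf X=X^N$ by using $Q_{Z|X}$ independently at each position.

If $\mathbf Z=(\mathbf z',\mathbf z'')$ has one half in $\mathcal A^m$ and the other in $\mathcal B^m$, then with probability $p$ let $U$ be the unordered pair $\{(\mathbf z',\mathbf z''),(\mathbf z'',\mathbf z')\}$. In all other cases let $U=\mathbf Z$. We use $U$ as the test channel for the block.

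Let $\mathbb P_V$ be the law under which $(\mathbf X,\mathbf Z,\mathbf Y)$ is i.i.d. $Q_{XZ}\times V$ and $U$ is generated as above. The estimator first guesses $\mathbf Z$ from $(U,\mathbf Y)$, using the MAP rule for $\mathbb P_W$. It then applies $f_q$ letter by letter, where $q$ is the average one-letter marginal of the law of $\mathbf Y$.

**Lemma 10.** *For each $K$ there is $C_K$ such that the following holds whenever $m\ge C_K/e$ and $0<\zeta\le(c\alpha)^m$. For a suitable $p$, and every law $Q_{\mathbf X}$ with average marginal $Q_X$, the block test channel is*
$$\big(N(R-K\zeta),\ \Delta+\zeta,\ Ne-D(Q_{\mathbf X}\|Q_X^N)\big)\text{-good},$$
*provided the last entry is positive.*

*Proof:* Put
$$\mu=\sum_{z\in\mathcal A,\,z'\in\mathcal B}Q(z)Q(z')\beta_W(z,z')^2\ge c\alpha,$$
and let $\varepsilon(V)$ be the least probability of error in guessing $\mathbf Z$ from $(U,\mathbf Y)$ under $\mathbb P_V$. We claim that
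$$\varepsilon(W)\le p\mu^m,\qquad\varepsilon(V_\rho)\ge p\mu^m\exp(6\kappa m-C\sqrt m).\tag{21}$$
Let $F,F'$ be the laws of $\mathbf Y$ given the two members of a merged pair, and let $\Lambda=\log(F/F')$. Then $\min(F,F')=\sqrt{FF'}\exp(-|\Lambda|/2)$, which gives the first bound. Under the law proportional to $\sqrt{FF'}$, the variable $\Lambda$ is a sum of $2m$ independent bounded terms whose means cancel in pairs. So $\mathbb E|\Lambda|\le C\sqrt m$. Jensen's inequality and (20) give the second bound.

Let $h(\mathbf x,u)=H(\mathbf Z|\mathbf X=\mathbf x,U=u)\le\log2$. This function does not depend on the law of $\mathbf X$. The binary entropy of $t$ is at most $2\sqrt{t(1-t)}$, and $\sum_x\sqrt{\pi_z\pi_{z'}}\le\beta_W(z,z')$. Therefore $h$ has mean at most $2p\mu^m$ under every $\mathbb P_V$.

Now fix $Q_{\mathbf X}$ and a block dummy channel $\tilde V$. Let $\tilde Q$ be the resulting law of $(\mathbf X,\mathbf Z,U,\mathbf Y)$, and let $Q_{XZ}\times\bar V$ be its average one-letter marginal. Put
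$$\mathcal D=D(\tilde Q\|\mathbb P_W)=D(Q_{\mathbf X}\|Q_X^N)+D(\tilde V).$$
For positive $V$, and also for $V=\bar V$,
$$\mathcal D=D(\tilde Q\|\mathbb P_V)+N\,\mathbb E_{\bar V}\log(V/W).\tag{22}$$

*Binning.* Let $\mathcal E$ be the error event of the MAP guess of $\mathbf Z$ from $(U,\mathbf Y)$ under $\tilde Q$. Since $\mathbf X-\mathbf Z-U$ is a Markov chain,
$$\begin{aligned}J(\tilde V)&\le H(\mathbf Z|\mathbf Y)-H(\mathbf Z|\mathbf X)+H(\mathbf Z|\mathbf X,U)-H(\mathbf Z|\mathbf Y,U)\\&\le NJ(\bar V)-\mathbb E_{\tilde Q}[1_{\mathcal E}-h].\end{aligned}\tag{23}$$
Combining this with (19), (22) and $\rho\le1$,
$$\mathcal D+\rho(NR-J(\tilde V))\ge Ne+\rho\Big(D(\tilde Q\|\mathbb P_{V_\rho})+\mathbb E_{\tilde Q}[1_{\mathcal E}-h]\Big).$$
Use the variational inequality and $\exp(h-1_{\mathcal E})\le1+2h-\frac121_{\mathcal E}$. The last parenthesis is at least $\frac12\varepsilon(V_\rho)-4p\mu^m$. By (21), condition (B) therefore holds at rate $N(R-\zeta')$, where
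$$N\zeta'=p\mu^m\big(\tfrac12\exp(6\kappa m-C\sqrt m)-4\big).$$

*Distortion.* Suppose $\mathcal D\le Ne$. Then $D(\bar V)\le e$ by (22), and (17) gives
$$D(\tilde Q\|\mathbb P_{V_q})\le N\kappa\,(\Delta-d(\bar V,f_q)).$$
Let $\mathcal E'$ be the event that our estimator guesses $\mathbf Z$ wrongly. By (21) and Lemma 8, $\mathbb P_{V_q}(\mathcal E')\le p\mu^m\exp(N\kappa)$. The variational inequality gives
$$N\kappa\,\tilde Q(\mathcal E')<D(\tilde Q\|\mathbb P_{V_q})+p\mu^m\exp(2N\kappa).$$
The distortion is at most $d(\bar V,f_q)+\tilde Q(\mathcal E')$. It is thus less than $\Delta+\zeta$ if we choose $p$ so that
$$\zeta=\frac{p\mu^m\exp(4\kappa m)}{N\kappa}.$$
This choice has $p\le1$, because $\zeta\le\mu^m$.

Finally,
$$\zeta'/\zeta\ge\kappa\big(\tfrac12\exp(2\kappa m-C\sqrt m)-4\big).$$
When $\kappa^2m$ is large, the right side is at least $\frac12\kappa^2m-4\kappa\ge K$. ∎

### C. Error Exponent Calculation

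It remains to convert the saving in rate into a gain in the exponent, simultaneously for all source types.

**Lemma 11.** *For $u>0$, the test channel is also $(R+Cu\sqrt e,\ \Delta+Cu\sqrt e,\ (1+u)e)$-good.*

*Proof:* Since $D(V)\ge\mathbb E_V\log(V_\rho/W)$, inequality (19) gives (B) at rate $R+ue/\rho$, and $e/\rho\le C\sqrt e$. For (D), suppose $D(V)\le(1+u)e$ and put $V'=W+(V-W)/(1+u)$. Then $D(V')\le e$, and the marginal $q'$ of $V'$ is a function of the marginal of $V$. Use $f_{q'}$. By Pinsker's inequality, the two distortions differ by at most $Cu\sqrt e$. ∎

Choose $\Delta_1\in(\Delta_0/2,\Delta_0)$ with $R_{WZ}(\Delta_1)<R_0/2$. Fix $\Delta\in(\Delta_1,\Delta_0)$, and put $\alpha=(\Delta_0-\Delta)/3$ and $E=\theta_1(R,\Delta)$. By Theorem 1, $E$ is positive and tends to zero as $R\downarrow R_{WZ}(\Delta)$. Hence (16) holds in all uses below when $R$ is close to $R_{WZ}(\Delta)$.

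**Lemma 12.** *There is $t>0$, independent of $R$, such that every $Q_X$ with $D(Q_X\|P_X)\le(1+t)E$ has an $(R,\Delta,tE)$-good test channel, on an alphabet not depending on $Q_X$.*

*Proof:* Let $u>0$ be small and suppose $D(Q_X\|P_X)\le(1+u)E$. Put $Q_X'=(1-2u)Q_X+2uP_X$. Then $D(Q_X'\|P_X)\le(1-u)E$ and $\|Q_X-Q_X'\|\le Cu\sqrt E$. By Lemma 7, $Q_X'$ has an $(R,\Delta,uE/2)$-good test channel. By Lemma 8, it satisfies $J(W)\le R$ and $d(W,f)\le\Delta-2v$ for some $f$, where $v=c\sqrt{uE}$.

Use the same $Q_{Z|X}$ and $f$ with $Q_X$. As a function of $Q_X$, the quantity $J(W)$ is concave and lies in $[0,\log|\mathcal X|]$, so it is uniformly Lipschitz near $P_X$. Then replace $Z$ by a blank with probability $v$. The result satisfies
$$J(W)\le(1-v)R+Cu\sqrt E,\qquad d(W,f)\le\Delta-v+Cu\sqrt E.$$
If $u$ is small in terms of $R_{WZ}(\Delta)$, both constraints have slack at least $vR/2$. By (8), the test channel is good with $e=cuR^2E$. Take $t=\min(u,cuR_{WZ}(\Delta)^2)$. ∎

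*Proof of Theorem 2:* Put
$$K=1+\frac{8\log|\mathcal X|}{\Delta_0},\quad m=\Big\lceil\frac{C_K}{tE}\Big\rceil,\quad\eta=\min\{t/2,(c\alpha)^m\},\quad\zeta=\frac{\eta\Delta}4.$$
Let $Q_{\mathbf X}$ have average marginal $Q_X$, and suppose that
$$D(Q_{\mathbf X}\|P_X^N)=D(Q_{\mathbf X}\|Q_X^N)+ND(Q_X\|P_X)<N(1+2\eta)E.$$
By Lemmas 7 and 12, $Q_X$ has an $(R,\Delta,e)$-good test channel with
$$e=\max\{(1-\eta)E-D(Q_X\|P_X),\ tE\}.$$
Apply Lemma 11 with $u=3\eta E/e$. For $R$ close to $R_{WZ}(\Delta)$, we have $Cu\sqrt e\le C\eta\sqrt{E/t}\le\zeta$. So the test channel is $(R+\zeta,\Delta+\zeta,e+3\eta E)$-good.

Lemma 10 now gives a block test channel that is
$$\big(N(R-\eta\log|\mathcal X|),\ (1+\eta)\Delta,\ N(1+2\eta)E-D(Q_{\mathbf X}\|P_X^N)\big)\text{-good}.$$
Its alphabet size is bounded independently of $Q_{\mathbf X}$. By (F1) and $\theta\ge\theta_N$,
$$\theta\big(R-\eta\log|\mathcal X|,\ (1+\eta)\Delta\big)\ge(1+2\eta)E.$$
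Use such codes on a fraction $1-\eta$ of the source symbols, and describe the rest exactly. The total rate is at most $R$, and the distortion threshold becomes $(1-\eta^2)\Delta\le\Delta$. Therefore
$$\theta(R,\Delta)\ge(1-\eta)(1+2\eta)E>E.\qquad∎$$

## Appendix C: Proof of Theorem 3

Constants may now depend on $k$ and $\Delta$. Let $\mathcal G$ be the set of strategies that belong to a contact pair. For $(X^k,Y^k)\sim\pi\times W^k$ and a block strategy $\mathbf g$, define
$$\Gamma_k(\pi,\mathbf g)=-H(X^k|Y^k)+\sum_i\big[\lambda\,\mathbb E\,d(X_i,\mathbf g_i(Y^k))-\ell(P_{X_i})\big].$$

**Lemma 13.** *We have $\Gamma_k\ge0$. Equality holds exactly when $\pi=\pi_{g_1}\times\dots\times\pi_{g_k}$ and $\mathbf g_i(y^k)=g_i(y_i)$ for some $g_1,\dots,g_k\in\mathcal G$.*

*Proof:* We can write
$$\Gamma_k=\Big[\sum_iH(X_i|Y^k)-H(X^k|Y^k)\Big]+\sum_i\mathbb E\,\Gamma\big(P_{X_i|Y_{\setminus i}},\mathbf g_i(\cdot,Y_{\setminus i})\big).$$
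Every term is nonnegative. Since $W>0$, the bracket vanishes exactly when $\pi$ is a product. Now apply Lemma 1(b). ∎

Fix small disjoint neighborhoods of these finitely many products. Call a block atom *clean*, with label $Z^k=(g_1,\dots,g_k)$, if its posterior lies in the corresponding neighborhood. On a clean atom, the letterwise strategy is the best one for every dummy channel close enough to $W^k$. On any other atom, $\Gamma_k\ge c$ for every strategy.

*Proof of Theorem 3:* Take $U=\mathbf Z$ in (22) and (23), which then hold for any block length. They show that products of good test channels are good. By Lemma 7, $\theta_k\ge\theta_1$ near $R_{WZ}(\Delta)$.

For the reverse inequality, take any sequences $R\downarrow R_{WZ}(\Delta)$, $E<\theta_k(R,\Delta)$ and $Q_X$ with $e=E-D(Q_X\|P_X)>0$. By (F1), it suffices to find $(R,\Delta,e)$-good single-letter test channels along a subsequence. By Lemma 7, $Q_X^k$ has a $(kR,\Delta,ke)$-good test channel $U$.

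*Reduction to one letter.* Let $w$ be the probability that $U$ is not clean, and put
$$S(x,g)=\frac1k\sum_i\Pr(U\text{ clean},\,X_i=x,\,Z_i=g),\qquad\chi(x)=Q_X(x)-\sum_gS(x,g).$$
Let $D_S(V)$, $d_S(V)$ and $H_S$ be computed with the unnormalized weights $S\times V$ and the estimator $f(y,g)=g(y)$. Define
$$J_S(V)=H(Q_X)-H(SV+\chi W)+H_S(Y|Z)-H_S(X|Z)+\sum_x\chi(x)H(W(\cdot|x)).$$
This equals $J(V)$ when $\chi=0$, and $J_S(W)=\sum_g\psi(S(\cdot,g))-\psi(Q_X)$.

Given $V$, let $\tilde V$ apply $V$ letter by letter on clean atoms and apply $W^k$ on the others. Then $D(\tilde V)=kD_S(V)$. Write
$$J(\tilde V)=kH(Q_X)-H(Y^k)+H(Y^k|X^k,U)-H(X^k|Y^k,U).$$
Subadditivity and concavity of entropy give the first inequality in
$$J(\tilde V)/k\ge J_S(V)+u_1,\qquad d(\tilde V,f)\ge d_S(V)+u_2.\tag{24}$$
The second holds for every block estimator $f$ if $V$ is uniformly close to $W$. Here $u_1$ and $u_2$ are the contributions of the atoms that are not clean to $-H(X^k|Y^k,U)/k$ and to the least possible distortion. Both are $O(w)$, and Lemma 13 gives, for some constant $c_1>0$,
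$$u_1+\lambda u_2\ge\ell(\chi)+c_1w.\tag{25}$$
Take $V=W$ in (24) and use (3) and (25). This shows that $w\to0$ and that, along a subsequence, $S$ converges to an optimal test channel $S^*$.

*Reassigning the missing mass.* Choose atoms $g_1,g_2$ of $S^*$ such that $d_{g_1}$ and $d_{g_2}$ differ at some letter $x_0$. Form a test channel $S'$ for $Q_X$ by adding $\chi$ to $S(\cdot,g_1)$ and moving mass $O(w)$ between $(x_0,g_1)$ and $(x_0,g_2)$. Choose this mass so that
$$d_{S'}(W)=d_S(W)+u_2-c_1w/(2\lambda).$$
By Lemma 1(b), the change in $J+\lambda d$ is $\ell(\chi)+o(w)$. So (25) gives
$$J_{S'}(W)\le J_S(W)+u_1-c_1w/2+o(w).$$
Only entries bounded away from zero were changed, so $S'=(1+O(w))S$ entrywise.

*Checking (B) and (D).* Suppose $D_{S'}(V')\le e$, and put $V=W+(V'-W)/(1+Cw)$. Then $D_S(V)\le D_{S'}(V')$, and
$$J_{S'}(V')-J_{S'}(W)\le J_S(V)-J_S(W)+O(w\sqrt e).$$
To see this, note that the two $Y$-marginals differ by $O(w\sqrt e)$. Passing from $S'$ to $S$ affects only $g_1$ and $g_2$, where $V'-W=O(\sqrt e)$ and all terms are smooth. Passing from $V'$ to $V$ lowers $H_S(Y|Z)$ by at most $O(w\sqrt e)$, by concavity. The same inequality holds for $d$, by linearity. Eventually, therefore,
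$$J_{S'}(V')\le J_S(V)+u_1,\qquad d_{S'}(V')\le d_S(V)+u_2.$$

The first inequality, (24) and condition (B) for $U$ give condition (B) for $S'$.

For (D), it suffices to consider the $V'$ that maximizes $d_{S'}$ subject to $D_{S'}(V')\le e$. By the argument for (18), $S^*$ gives positive mass to the nonconstant strategy $g_0$. Hence this maximizer is proportional to $W(y|x)\exp(s\,d(x,g(y)))$ with $s\to0$, and it is uniformly close to $W$. The second inequality, (24) and condition (D) for $U$ give $d_{S'}(V')<\Delta$. Thus $S'$ is $(R,\Delta,e)$-good. ∎
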